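# On the nature of the attractor of a viscoelastic red blood cell in sinusoidal shear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time series from red blood cells in oscillating shear have been attributed to an attractor of unknown nature, and simulations show chaos in bands of the forcing parameters. We prove that this chaos occurs in the standard model of a cell with a viscoelastic membrane, and we give the bands in closed form. The result holds at large strain amplitude, for any positive membrane elasticity and any tank-treading cell of aspect ratio at least 1/4. Inside the bands, two mirror-image attractors capture a fraction of the initial states that tends to one. Apart from finitely many resonances in each band, they contain horseshoes and hence are not tori. Every sub-band of large enough amplitude contains a positive-measure set of amplitudes with a strange attractor, whose physical measure has dimension slightly above 2 in the flow. For a large class of cells the band edges are sharp.

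## 1. Introduction

Castellini, Riquelme and Foresto [1] applied recurrence analysis to the light diffracted by red blood cells (RBC) in sinusoidal shear. They reported a nonlinear component with correlation dimension near 3.5. They left the nature of its attractor open, suggesting a torus of complicated form.

The motion of a single cell has since been studied in more detail. Abkarian, Faivre and Viallat [2] and Skotheim and Secomb [3] added membrane elasticity to the model of Keller and Skalak [4]. Dupire, Abkarian and Viallat [5] observed irregular motion in sinusoidal flow and found domains of chaos in that model numerically. Related work includes the phase diagrams of Noguchi [6] and the analytical solutions for nearly spherical capsules in Ref. [7].

Cordasco and Bagchi [8] simulated fully deformable cells. They found that the cell follows each change of flow direction by a *horizontal* or a *vertical* reversal. Chaos is an aperiodic sequence of these reversals and is confined to frequency bands.

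Refs. [5] and [8] are the closest earlier work, and their evidence is experimental and numerical. To our knowledge, chaos has not been proved for this model.

### 1.1 Theoretical Foundations

We use four notions for a smooth diffeomorphism $P$ of a compact surface.

**a) Attractor.** If a compact set $R$ is mapped into its interior, its attractor is $\Lambda=\bigcap_{n\ge0}P^n(R)$.

**b) Topological entropy.** It vanishes on a periodic orbit and on an invariant circle, which corresponds to a torus of the flow. If it is positive on $\Lambda$, then $\Lambda$ contains a hyperbolic horseshoe [9].

**c) SRB measure.** This is an invariant probability measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. Suppose it is ergodic, with exponents $\lambda_+>0>\lambda_-$. Then it is *physical*: it gives the time averages of a set of initial states of positive area [10]. Its entropy is $\lambda_+$ [11], so by Ref. [12] its dimension is $1+\lambda_+/|\lambda_-|$.

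**d) Hénon-like families.** Berger [13] proved the following. If $Q:\mathbb R^3\to\mathbb R^2$ has small enough $C^2$ norm, then
$$(\xi,U)\mapsto(\xi^2+b,0)+Q(\xi,U,b)$$
has an ergodic SRB measure for a set of $b\in[-2,1]$ of positive Lebesgue measure.

Our objective is to identify the attractor of the model of Refs. [2,3,5] and to locate its chaotic bands. Three ideas are borrowed. Orbits that follow an unstable branch produce chaos in forced relaxation oscillators [14,15]. Return maps that oscillate with the logarithm of a distance occur near forced homoclinic loops [16]. Rescaling near a fold gives a Hénon-like family [17].

## 2. Method and Material

### 2.1 The model RBC

The cell is an ellipsoid with semi-axes $a_1>a_2$ in the shear plane and $a_3$ normal to it. Let $x$ be twice its inclination and $y$ twice the phase angle of its membrane. With time in units of the inverse angular frequency, the model is
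$$\dot y=-c\gamma\cos x-\kappa\sin y,\qquad \dot x=\gamma(A\cos x-1)-B\dot y,\qquad \gamma=G\sin t. \tag{1}$$
Here $G$ is the strain amplitude, and $\kappa>0$ is proportional to the membrane elasticity divided by the frequency. The coefficients of Ref. [3] reduce to
$$A=\frac{a_1^2-a_2^2}{a_1^2+a_2^2},\qquad B=\frac{2a_1a_2}{a_1^2+a_2^2},\qquad c=\frac{2B}{A\,[2+(\lambda-1)z_2]},$$
$$z_2=\int_0^\infty\frac{a_1a_2a_3(a_1^2+a_2^2)\,du}{(a_1^2+u)^{3/2}(a_2^2+u)^{3/2}(a_3^2+u)^{1/2}},$$
where $\lambda\ge0$ is the effective viscosity ratio.

We assume that the cell tank-treads in strong steady shear, that is, $a:=A+Bc>1$. Put
$$p=\frac ca,\qquad \vartheta=\arccos\frac1a,\qquad \sigma=\sqrt{a^2-1},\qquad \delta=\frac12\arctan\frac\sigma p,\qquad \beta=2\pi p .$$

These constants satisfy
$$a_2/a_1<p<1. \tag{2}$$
For the lower bound, $p=(1-A/a)/B>(1-A)/B=a_2/a_1$. For the upper bound, replacing $(a_3^2+u)^{1/2}$ by $a_3$ gives $z_2<2/(1+B)$. Hence $c<(1+B)/A$, which is equivalent to $p<1$.

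The amplitude enters the result through a phase $\varphi$, which is compared with a band $\mathcal B$:
$$\varphi=2p(G+\vartheta)+2\delta-\tfrac{3\pi}2 \pmod{2\pi},\qquad \mathcal B=(2\delta,\pi)\cap(\beta-\pi,\beta). \tag{3}$$
The band is nonempty exactly when $\beta>2\delta$. Since $2\delta<\pi/2$, (2) guarantees this whenever $a_2/a_1\ge1/4$.

### 2.2 Preparation of the coordinates

Write $f(x)=a\cos x-1$, so that $\dot x=\gamma f(x)+B\kappa\sin y$. Define $s=G(1-\cos t)$, $\chi=\pi/4-\delta$, and
$$q=\frac{\sin\frac{\vartheta+x}2}{\sin\frac{\vartheta-x}2},\qquad Y=y+p(x+\vartheta)+ps-\chi .$$
Then (1) becomes
$$\dot q=\sigma\gamma q+\kappa_1(1+2q\cos\vartheta+q^2)\sin y,\qquad \dot Y=-\frac{A\kappa}{a}\sin y, \tag{4}$$
with $\kappa_1=B\kappa/(2\sin\vartheta)$. The function $X(q)=x+\vartheta$ satisfies
$$e^{-iX}=\frac{1+qe^{-i\vartheta}}{1+qe^{i\vartheta}} .$$

The state $q=0$, or $x=-\vartheta$, attracts while $\gamma<0$ and repels while $\gamma>0$. After $t=0$ the cell can leave it in two ways:

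- through $q>0$, arriving at $x=\vartheta$ (a horizontal reversal, H);
- through $q<0$, arriving at $x=\vartheta-2\pi$ (a vertical reversal, V).

System (1) is invariant under $(x,y,t)\mapsto(-x,-y,t+\pi)$. Let $F$ be the flow from $t=-\pi/2$ to $t=\pi/2$, followed by $(x,y)\mapsto(-x,-y)$. The period map on the torus is $P=F^2$.

The reflection replaces $q$ by $1/q$. We take the new lift of $x$ to be $-x$ after H and $-x-2\pi$ after V. Then $Y$ is replaced by $\alpha_H-Y$ or $\alpha_V-Y$, where
$$\alpha_H=\varphi+\pi,\qquad \alpha_V=\varphi+\pi-\beta .$$

We allow complex data, so that Cauchy estimates control derivatives. Let $G=G_0+g$, with $G_0$ real and large and $|g|\le1$. Set
$$h=G_0^{-1/2},\quad L=\log G_0,\quad \mu=L^{-1/2},\quad \varepsilon=\frac{A\kappa}a\sqrt{\frac{2\pi}p}\;h,\quad \tau=\frac th,\quad \nu=\frac p\sigma .$$
For real $G$ we take $G_0=G$ unless stated otherwise. All constants are independent of $G$.

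For $|t|\le hL$ we have $s=\tau^2/2+O(h^2L^4)$. Also, $|\sin t|\ge2|t|/\pi$ on $[-\pi/2,\pi/2]$ gives
$$\int_{-\pi/2}^t|e^{\sigma(s(t)-s(t'))}|\,dt'=O(h)\ \ (t\le0),\qquad \int_0^t|e^{\sigma(s(t')-s(t))}|\,dt'=O(h)\ \ (t\ge0). \tag{5}$$
At $t=\pi/2$ the second integral is $O(h^2)$.

Let $\mathcal D$ be the subset of the Riemann sphere where $|q|\le\frac12$, or $|q|\ge2$, or $|\arg(\pm q)|\le\vartheta/2$. It contains the real line and avoids $-e^{\pm i\vartheta}$. On $\mathcal D$, $\operatorname{Im}x$ is bounded and $|f(x)|\le C|q|/(1+|q|)^2$.

### 2.3 Passage through a flow reversal

**Lemma 1.** Consider a solution on a subinterval of $[-\pi/2,\pi/2]$ that starts with $|\operatorname{Im}Y|\le1$ and keeps $q\in\mathcal D$. Then $\int|\gamma f(x)|\,dt=O(1)$, and $Y$ varies by $O(h)$. Moreover, $\int e^{\pm iy}dt=O(h/L)$ over any interval contained in $|t|\ge hL$.

*Proof.* As long as $|\operatorname{Im}Y|\le2$, the functions $e^{\pm iy}$ are bounded. Then (4) gives
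$$\frac d{dt}\frac{|q|}{1+|q|}=\sigma\operatorname{Re}\gamma\,\frac{|q|}{(1+|q|)^2}+O(1).$$
Integrating on each side of $t=0$ proves the first claim.

Next write $e^{iy}=e^{i(Y+\chi-p(x+\vartheta))}e^{-ips}$ and integrate by parts, using $\dot s=\gamma$. On an interval contained in $|t|\ge hT$, with $1\le T\le L$, this gives
$$\Big|\int e^{iy}dt\Big|\le C\sup\frac1{|\gamma|}+C\int\frac{|\gamma f(x)|+1}{|\gamma|}dt\le C\Big(\frac hT+h^2L\Big).$$
The same holds for $e^{-iy}$. The choice $T=L$ gives the last claim. The choice $T=1$, with the trivial bound on $|t|\le h$, shows that $Y$ varies by $O(h)$. In particular $|\operatorname{Im}Y|$ never reaches 2. ∎

By symmetry, $Y$ changes by $O(h)$ in one period along every real solution.

Let $k=\kappa_1\sqrt{2\pi}\,(\sigma^2+p^2)^{-1/4}$.

**Lemma 2.** There is an analytic function $Y_*(g)=\pi+O(hL)$, real for real $g$, with the following property. Take data $(q_0,Y_0)$ at $t=-\pi/2$ with $|\operatorname{Im}Y_0|\le1$, in one of two cases:

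- (A) $|q_0|\le\frac14$ and $|\sin Y_0|\ge h^{3/4}$. Put $M_0=kh\sin Y_0$.
- (B) $|q_0|\le h^{1/2}$ and $h/L\le|Y_0-Y_*|\le2h^{3/4}$. Put $M_0=kh(Y_*-Y_0)$.

If $|\arg M_0|\le\vartheta/4$, the reversal is of type $S=H$. If $|\arg(-M_0)|\le\vartheta/4$, it is of type $S=V$. In both situations
$$F(q_0,Y_0)=\big(O(h^2),\ \alpha_S-Y_0+\varepsilon[\sin(Y_0-\delta)+E]\big),\qquad E=O(\mu). \tag{6}$$
In case (B) with $S=H$ and $|Y_0-Y_*|\le h$, there are real constants $C_1\ne0$ and $\omega_0$ such that
$$E=C_1\mu\sin(\nu\log M_0+\omega_0)+o(\mu). \tag{7}$$

*Proof. Step 1: motion near $q=0$.* Suppose only that $|q_0|\le\frac14$. By (4) and (5), $|q|<\frac12$ for $t\le0$, and $q=O(h)$ on $[-hL,0]$.

Let $N=qe^{-\sigma s}$. While $|q|\le\frac12$ we have $|\dot N|\le C|e^{-\sigma s}|$. Hence $N=O(h)$, and $N=O(e^{-L^2/C})$ for $t\le-hL$. By Lemma 1, $y=Y_0+\chi-ps+O(h+|q|)$, so
$$\dot N=\kappa_1e^{-\sigma s}\sin(Y_0+\chi-ps)+O(h|e^{-\sigma s}|+|N|).$$
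Since $2\chi=\arg(\sigma+ip)$,
$$\kappa_1\int_{\mathbb R}e^{-\sigma\tau^2/2}\sin(Y_0+\chi-p\tau^2/2)\,d\tau=k\sin Y_0 .$$
Therefore, for $0\le t\le hL$ and as long as $|q|\le\frac12$,
$$q=e^{\sigma s}\big[kh\sin Y_0+O(h^2L)\big]+O(h). \tag{8}$$

*Step 2: the side of departure.* In case (A), define $t_a>0$ by $|M_0|e^{\sigma\tau^2/2}=h^{1/2}$. By (8), $M:=N(t_a)=M_0(1+o(1))$.

For case (B), define $t_a$ by $e^{\sigma\tau^2/2}=h^{-3/2}$. On the larger domain $|q_0|\le\frac14$, $|Y_0-\pi|\le4h^{3/4}$, (8) gives $q=O(h^{1/4})$ on $[0,t_a]$. It also shows that the analytic function $M:=N(t_a)$ satisfies
$$M=kh(\pi-Y_0)+O(h^2L).$$
By Rouché's theorem, $M$ has a unique zero $Y_0=Y^*(q_0,g)=\pi+O(hL)$, which is analytic in $(q_0,g)$. Cauchy estimates give
$$\partial M/\partial Y_0=-kh(1+o(1))\quad\text{for }|Y_0-\pi|\le3h^{3/4},$$
$$Y^*(q_0,g)-Y^*(0,g)=O(h^{3/2}L)\quad\text{for }|q_0|\le h^{1/2}.$$
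Set $Y_*=Y^*(0,g)$. Then $M=M_0(1+o(1))$ in case (B) as well.

In both cases, $h^{1/2}/(CL)\le|q(t_a)|\le Ch^{1/4}$.

*Step 3: the transit.* While $q\in\mathcal D$, $h^{2/3}\le|q|\le h^{-2/3}$ and $t_a\le t\le hL$, (4) gives $\frac d{dt}\log q=\sigma\gamma+O(h^{-2/3})$. Thus
$$q=Me^{\sigma s}\big(1+O(h^{1/3}L)\big).$$
This keeps $q$ in its sector of $\mathcal D$, and $|q|$ reaches $h^{-1/2}$ at a time with $\tau^2=O(L)$.

From then on $\frac d{dt}|1/q|\le-\sigma\operatorname{Re}\gamma\,|1/q|+C$. By (5), $1/q=O(h^{1/2})$ up to $t=\pi/2$, where $1/q=O(h^2)$. This proves the claims about the type and about the first component of (6). Comparing the three stages also gives
$$X(q)=X(Me^{\sigma\tau^2/2})+O(h^{1/4})\qquad(0\le t\le hL).$$

*Step 4: the change of $Y$.* Let $\Theta(\zeta)=\exp(-ipX(Me^{\sigma\zeta}))$. Steps 1 and 3 and Lemma 1 give
$$\int_{-\pi/2}^{\pi/2}e^{iy}dt=he^{i(Y_0+\chi)}\Big[\sqrt{\tfrac{2\pi}p}\,e^{-i\pi/4}+\int_0^{L^2/2}\frac{e^{-ip\zeta}(\Theta-1)}{\sqrt{2\zeta}}d\zeta+O(1/L)\Big].$$
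Put $\zeta_0=-\sigma^{-1}\log|M|$, which is of order $L$. Then $|\Theta'(\zeta)|\le Ce^{-\sigma|\zeta-\zeta_0|}$ and $\Theta(0)-1=O(h)$.

The function $J(\zeta)=\int_\zeta^\infty e^{-ipu}(2u)^{-1/2}du$ is bounded, and $J=e^{-ip\zeta}/(ip\sqrt{2\zeta})+O(\zeta^{-3/2})$. Integration by parts turns the middle term in the bracket into
$$\int_0^\infty J\Theta'\,d\zeta+O(1/L)=\frac1{ip\sqrt{2\zeta_0}}\int_{\mathbb R}e^{-ip\zeta}\Theta'\,d\zeta+O(1/L)=O(\mu).$$
The same calculation applies with $i$ replaced by $-i$. Inserting both in the equation for $\dot Y$ and reflecting proves (6).

For type H, substitute $q=Me^{\sigma\zeta}$ and rotate the ray onto the positive axis:
$$\int_{\mathbb R}e^{-ip\zeta}\Theta'\,d\zeta=M^{i\nu}\mathcal I,\qquad \mathcal I=\int_0^\infty q^{-i\nu}\,d\big(e^{-ipX(q)}\big).$$
Under the hypotheses of (7), $\zeta_0\sim L/\sigma$ and $Y_0=\pi+o(1)$. So (7) follows once $\mathcal I\neq0$.

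*Step 5: $\mathcal I\ne0$.* Let $Z=e^{i\vartheta-iX}=(e^{i\vartheta}+q)/(1+qe^{i\vartheta})$. Since $0<p<1$,
$$Z^p=\frac{\sin\pi p}\pi\int_0^\infty u^{p-1}\frac Z{u+Z}\,du .$$
Put $n_u=u+e^{i\vartheta}$ and $d_u=1+ue^{i\vartheta}=e^{i\vartheta}\bar n_u$. Then $d_u/n_u=e^{i\psi_u}$ with $|\psi_u|<\vartheta$. Direct differentiation and the Beta integral give
$$\frac{\partial}{\partial q}\frac Z{u+Z}=\frac{u(1-e^{2i\vartheta})}{(n_u+qd_u)^2},\qquad \int_0^\infty\frac{q^{-i\nu}\,dq}{(n_u+qd_u)^2}=\frac{\pi\nu}{\sinh\pi\nu}\,\frac{e^{-i\vartheta}e^{-\nu\psi_u}}{|n_u|^2}.$$
The double integral converges absolutely. Hence $\mathcal I$ is a nonzero multiple of $\int_0^\infty u^pe^{-\nu\psi_u}|n_u|^{-2}du$, which is positive. ∎

### 2.4 Stroboscopic analysis

Let $\varphi$ stay in a compact subset of $\mathcal B$. Then $\sin\varphi>0>\sin(\varphi-\beta)$. Define
$$l_H=\pi-\varphi\in(0,\pi-2\delta),\qquad l_V=\varphi-\beta+\pi\in(0,\pi),$$
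and put $u=Y-\pi$. Whenever Lemma 2 applies to two consecutive reversals of the same type $S$, (6) shows that $P$ adds $\varepsilon(D_S(u)+O(\mu))$ to $u$, where
$$D_H(u)=2\cos(\tfrac{l_H}2+\delta)\sin(u+\tfrac{l_H}2),\qquad D_V(u)=2\cos(\tfrac{l_V}2-\delta)\sin(u-\tfrac{l_V}2). \tag{9}$$
Both cosines are positive, so
$$v_H:=D_H(0)=\sin(\varphi-\delta)-\sin\delta>0,\qquad v_V:=D_V(0)=\sin(\varphi-\beta-\delta)-\sin\delta<0 .$$
The ratio $v_V/v_H$ is not constant in $\varphi$. Indeed, for $j,j'\ge0$ not both zero, $jv_H+j'v_V$ is a trigonometric polynomial of degree at most one with nonzero mean. It therefore has at most two zeros.

Use the coordinate $w=(Y-Y_*)/\varepsilon$. For bounded $w$ with $|w|\ge\eta>0$, and $|q|\le h^{1/2}$, the map $P$ gives $q'=O(h^2)$ and
$$w'=w+v_H+O(\mu)\quad(w<0),\qquad w'=w+v_V+O(\mu)\quad(w>0). \tag{10}$$
By Lemma 2, this also holds on small fixed complex neighbourhoods of such $w$ and of $g=0$.

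Near $w=0$, orbits can follow the repelling state for a long time, and Lemma 2 does not apply. The next lemma controls all of them.

**Lemma 3.** For real data with $|q|\le h$ and $|Y-\pi|\le h^{3/4}$, the map $P$ gives $q'=O(h^2)$ and $|w'-w|\le C_2$, with $C_2$ constant.

*Proof.* Fix a small $\eta_0>0$ such that $|q|\le\frac14$ at $x=-\vartheta\pm\eta_0$. By (8), $q=O(h)$ at $t=h$. For $h\le t\le\pi/2$ the field points into the interval $[\vartheta-2\pi-\eta_0,\vartheta+\eta_0]$ at both ends. So $x(\pi/2)$ lies in this interval.

Reflect with the lift $\tilde x=-x$. The next half period starts with $\tilde x\ge-\vartheta-\eta_0$ and $\tilde Y=\varphi+o(1)$. Treat the actual function $\tilde Y(t)$, which varies by $O(h)$, as given. Then $\tilde x$ solves a scalar equation, whose solutions are ordered.

In case (A), Steps 1–3 use the equation for $Y$ only through its $O(h)$ variation. They therefore apply to the solution of this scalar equation that starts at $-\vartheta-\eta_0$. Since $\sin\varphi>0$, that solution ends at $\vartheta+O(h^2)$. Comparison gives $x(3\pi/2)\le-\vartheta+Ch^2$.

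Now use the lift $\tilde x=-x-2\pi$. It starts with $\tilde x\le-\vartheta+\eta_0$ and $\tilde Y=\varphi-\beta+o(1)$. Since $\sin(\varphi-\beta)<0$, the same comparison gives $x(3\pi/2)\ge-\vartheta-Ch^2$.

Thus $x$ returns to $-\vartheta+O(h^2)$ in its original lift, and Lemma 1 bounds the change of $Y$ by $O(h)$. ∎

## 3. Results and discussion

Initial states $(x,y)$ are taken at $t=-\pi$, when the fluid is at rest. Fractions of them refer to area on the torus. Let $\rho_n>1$ solve $\sum_{j=1}^n\rho_n^{-j}=1$. Thus $\rho_2=(1+\sqrt5)/2$, and $\rho_n$ increases to 2.

**Theorem.** Fix $\kappa>0$ and a cell with $a>1$ and $\beta>2\delta$. The last condition is automatic if $a_2/a_1\ge1/4$. Let $K\subset\mathcal B$ be compact.

**a)** For all large $G$ with $\varphi\in K$, the map $P$ has an attractor $\Lambda$ within $O(G^{-1/2}\log G)$ of $(q,Y)=(0,\pi)$. The fraction of initial states attracted to $\Lambda$ or to its mirror image $F(\Lambda)$ tends to 1 as $G\to\infty$.

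**b)** Let $n\ge2$. Suppose $K$ avoids the finitely many phases where $jv_H+j'v_V=0$ for integers $j,j'\ge0$ with $1\le j+j'\le n$. Then, for all large $G$ with $\varphi\in K$, the topological entropy of $P$ on $\Lambda$ is at least $\log\rho_n$. For $n=2$ at most two phases are excluded.

**c)** Let $I\subset\mathcal B$ be an open arc. Every sufficiently distant component of $\{G:\varphi\in I\}$ contains a set of positive Lebesgue measure on which $P$ has an ergodic, physical SRB measure supported in $\Lambda$. Its dimension lies in $(1,1+C/G]$.

**d)** Let $\varphi$ stay in a compact subset of $(-\pi,2\delta)\cup(\beta+2\delta,\beta+\pi)$ modulo $2\pi$. For large $G$, a stable motion with the period of the flow attracts a fraction of the initial states that is bounded away from zero. If $p\ge1/2$, these two arcs cover the complement of $\overline{\mathcal B}$.

### 3.1 The attractor and its basin

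*Proof of a).* Let $R=\{|q|\le h,\ |w|\le C_2+3\}$. Points of $R$ with $|w|\le1$ are mapped into its interior by Lemma 3. The other points are mapped into its interior by (10), since $-2\le v_V<0<v_H\le2$. This defines $\Lambda$.

Take an initial state with $x$ at distance at least $\eta$ from $\vartheta$. On $[-\pi,-\pi/2]$ we have $\frac d{dt}|q|\le-\sigma|\gamma||q|+C(1+q^2)$. By (5), shifted by half a period, $q(-\pi/2)=O(h^2)$. Meanwhile $Y$ changes by $O(h)$. For fixed initial $x$, the initial $Y$ is uniformly distributed.

Away from $u=0$ and $u=\pm\pi$, (6) says that $F$ acts on $u\in(-\pi,\pi)$, up to $O(h)$, as
$$u\mapsto-l_H-u\quad(u<0),\qquad u\mapsto l_V-u\quad(u>0).$$
Outside $[-l_H,l_V]$ this map reduces $|u|$ by at least $\min(l_H,l_V)$. It reflects each of the intervals $(-l_H,0)$ and $(0,l_V)$ about its midpoint.

Discard the values of $u$ whose first $n_0$ iterates come within $\eta$ of $0$, of $\pm\pi$ or of a midpoint. Here $n_0$ is a large constant depending only on $K$. The discarded set has measure $O(\eta)$. For large $G$, each remaining orbit reaches
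$$(-l_H/2+\eta/2,\,0)\quad\text{or}\quad(0,\,l_V/2-\eta/2)$$
within $n_0$ steps of $F$.

There the reversals keep their type until $|w|<1$. By (9), each iterate of $P$ moves $u$ toward $Y_*-\pi$ by an amount between $\varepsilon/C_\eta$ and $3\varepsilon$. The orbit therefore enters $R$. It does so after an even or an odd number of steps of $F$, so its $P$-orbit tends to $\Lambda$ or to $F(\Lambda)$. Since $\eta$ is arbitrary, a) follows. ∎

### 3.2 Entropy

*Proof of b).* Let $T(w)=w+v_H$ for $w\le0$ and $T(w)=w+v_V$ for $w>0$. This is a rotation of the circle $(v_V,v_H]$, with $T(0)=v_H$. By hypothesis, $0$ has no period $\le n$. Hence the points $w_j=T^{-j}(0)$, $0\le j<n$, are distinct and lie in the open interval $(v_V,v_H)$.

Choose $\eta$ small, uniformly on $K$, and let $I_j$ be the closed interval with centre $w_j$ and radius $(1+j/n)\eta$. These intervals are disjoint. Let $R_j=\{|q|\le h,\ w\in I_j\}$. By (10), for large $G$:

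- For $j\ge1$, the two sides of $R_j$ are mapped to opposite sides of $I_{j-1}$.
- The left side of $R_0$ is mapped to $w=v_H-\eta+o(1)$ and the right side to $w=v_V+\eta+o(1)$. These lie on opposite sides of every $I_j$.

The map $P$ is continuous and sends $R$ into itself. So any path crossing $R_j$, $j\ge1$, has a subpath whose image crosses $R_{j-1}$. Any path crossing $R_0$ has a subpath whose image crosses any prescribed $R_j$.

Consequently every word of the graph with edges $j\to j-1$ and $0\to j$ is the itinerary of an orbit. This graph has one first-return loop at $0$ of each length $1,\dots,n$, so its number of words grows at the rate $\rho_n$. The rectangles are disjoint, so the entropy on $R$ is at least $\log\rho_n$. By the variational principle, it equals the entropy on $\Lambda$. ∎

### 3.3 Strange attractors

*Proof of c).* The ratio $v_V/v_H$ is analytic and nonconstant. So there are $\varphi_*\in I$ and coprime positive integers $j,j'$ such that $jv_H+j'v_V$ vanishes at $\varphi_*$ with derivative $D\ne0$. Put $n=j+j'$. At $\varphi_*$, the point $0$ has exact period $n$ under $T$, with $j$ steps of type H and $j'$ of type V. Choose a large $G_0$ with $\varphi(G_0)=\varphi_*$.

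*The return map.* Write $q=hU$ and $w=-\mu W$. Let $(U,W,g/\mu)$ range over a fixed bounded complex domain, with $|W|$ bounded below and $|\arg W|\le\vartheta/4$.

The first reversal is described by (7), with $M_0=kh\varepsilon\mu W$.

The second reversal has a remainder $E$ that is analytic and $O(\mu)$ on a fixed neighbourhood of $(q,Y,g)=(0,\varphi_*,0)$. The actual arguments lie within $O(\mu)$ of this point. By Cauchy's estimate, $E$ equals a real constant of size $O(\mu)$, plus $o(\mu)$.

The next $n-1$ periods start within $O(\mu)$ of the nonzero points $T^i(0)$, with $q=O(h^2)$. The remainder in (10) is analytic for $|q|\le h^{1/2}$ and on fixed discs in $w$ and $g$. It too equals a real constant of size $O(\mu)$, plus $o(\mu)$.

Adding these contributions, $P^n$ takes the form
$$U'=O(h),\qquad W'=\Psi(W)+o(1),\qquad \Psi(W)=W+\Delta+C_1\sin(\nu\log W+\omega). \tag{11}$$
Here $\Delta=-2pDg/\mu+c_0$. The real constants $\omega$ and $c_0$ depend on $G_0$, and $c_0$ is bounded. The errors are uniform on the complex domain.

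*Rescaling.* Fix a small $r>0$. For every $\omega$, the derivative
$$\Psi'(W)=1+\frac{C_1\nu}W\cos(\nu\log W+\omega)$$
has a zero $W_c\in[re^{-2\pi/\nu},r]$. At this zero the cosine is $O(r)$. Hence $\Gamma=\Psi''(W_c)/2$ has modulus of order $r^{-2}$, while $\Psi'''=O(r^{-3})$ nearby.

Set $\xi=\Gamma(W-W_c)$ and $b=\Gamma(\Psi(W_c)-W_c)$. The parameter $b$ is a nonconstant affine function of $G$. By Taylor's formula, on the complex polydisc $|\xi|,|U|,|b|\le5$,
$$P^n(\xi,U)=(\xi^2+b,\,0)+O(r)+o(1).$$
Take $r$ small and then $G_0$ large. Cauchy estimates make the remainder as small as we wish in $C^2([-4,4]^3)$. Cut it off outside $[-3,3]^3$ and apply Berger's theorem.

Orbits of the extended map with $|\xi|>3$ escape, and $|U|<1$ after one iterate. The resulting measure is therefore supported where the extended map equals $P^n$. Averaging its $n$ images gives an ergodic SRB measure for $P$. By the drift argument of Section 3.1, its support enters $R$. Being compact and invariant, the support lies in $\Lambda$.

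*Dimension.* In the coordinates $(\xi,U)$ the derivative of $P^n$ is bounded, so $\lambda_+\le C$. The divergence of (1) is $-a\gamma\sin x-\kappa\cos y$. In each passage covered by Lemma 2, the cell is near the attracting angle for $t\le0$ and for $t\ge hL$. There the divergence is $-\sigma|\gamma|+O(|\gamma f(x)|+1)$.

By Lemma 1, its integral over a half period is $-2\sigma G+O(L^2)$. Thus, for $P$,
$$\lambda_++\lambda_-=-4\sigma G+O(L^2).$$
The facts in Section 1.1 c) show that the measure is physical and has dimension in $(1,1+C/G]$. ∎

### 3.4 The edges of the bands

*Proof of d).* If $\varphi\in(-\pi,2\delta)$, set $S=H$ and $Y_c=(\varphi+\pi)/2\in(0,\pi/2+\delta)$. If $\varphi-\beta\in(2\delta,\pi)$, set $S=V$ and $Y_c=(\varphi-\beta+3\pi)/2\in(3\pi/2+\delta,2\pi)$. In both cases $\alpha_S-Y_c=Y_c$ modulo $2\pi$, the reversal near $Y_c$ has type $S$, and $\cos(Y_c-\delta)>0$.

On a fixed neighbourhood of $(0,Y_c)$, (6) and Cauchy estimates give
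$$DF=\begin{pmatrix}O(h^2)&O(h^2)\\ O(\varepsilon\mu)&-1+\varepsilon\cos(Y-\delta)+O(\varepsilon\mu)\end{pmatrix}.$$
Writing $F=(F_1,F_2)$, the map $(q,Y)\mapsto(F_1,(Y+F_2)/2)$ is a strong contraction there. Its fixed point lies within $O(h)$ of $(0,Y_c)$ and is a fixed point of $F$.

Both absolute row sums of $DF$ are below 1. So this point attracts a square of fixed size. By the start of Section 3.1, that square is reached by a fraction of initial states bounded away from zero.

Finally, if $\pi\le\beta<2\pi$, the two arcs cover $(-\pi,\max(2\delta,\beta-\pi))$. This is the complement of $\overline{\mathcal B}$. ∎

### 3.5 Comparison with earlier results

The phase $\varphi$ is linear in $G$, so the bands repeat with spacing $\pi/p$. By b), the amplitudes with a horseshoe have lower density at least $|\mathcal B|/2\pi$. For example, $\lambda=1$ gives $a=1/A$ and $p=B$. If also $a_2/a_1=1/3$, then $\mathcal B=(\arctan\frac54,\pi)$, which is more than a third of the circle. This gives an analytical counterpart, in the reduced model, of the bands simulated in Ref. [8].

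The chaos is caused by the elasticity of the membrane. For $\kappa=0$, the flow (1) retraces itself and $P$ is the identity. For any $\kappa>0$, the drift (9) pushes the cell to the boundary between the two kinds of reversal. The set $\Lambda$ is small in the stroboscopic section, but its unpredictability is macroscopic: H and V differ by a half turn of the cell.

The theorem also bears on the dimension measured in Ref. [1]. The phase space of (1), including time, has dimension 3, so no smooth signal from one such cell can have correlation dimension 3.5. The measures in c) have dimension $2+O(1/G)$ in the flow. A value of 3.5 must therefore involve something beyond this single-cell model, such as several cells, changes of shape or noise.

## 4. Conclusions

In the standard viscoelastic model, the attractor of a tank-treading RBC in the bands (3) is not a torus, apart from at most two resonant phases that b) leaves undecided. It contains horseshoes. Together with its mirror image, it captures a fraction of the initial states that tends to one. For a positive-measure set of amplitudes it carries a physical SRB measure. When $p\ge1/2$, stable periodic motion appears immediately outside the bands.

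These results concern a cell of fixed shape moving in the shear plane, and no data were analysed. They are asymptotic in $G$, with no numerical threshold. We do not prove that most amplitudes in a band have an SRB measure, and $\Lambda$ may also contain stable periodic orbits.
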